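\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dU}{\dot{\mathcal{U}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ZT}{\Z\langle T\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
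\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dep}{dp}

\title[Interpolating Schur Algebras over Arbitrary Rings]{Interpolating Schur Algebras over Arbitrary Rings: Presentation, Blocks, and Morita Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Day and Kujawa showed that, in characteristic zero, the interpolating Schur algebras $\bS(n,t)$ are based quasi-hereditary quotients of a modified enveloping algebra. They decided when these algebras are semisimple and proposed a presentation. We prove the presentation and quasi-heredity over every commutative ring, construct the quantum analogue, and determine its blocks over every field for all parameters. For the unquantized algebras we classify the blocks up to Morita equivalence. In characteristic $p$, the class of a non-simple block is given by a composition of $n$ and a $p$-adic integer when $n$ is finite, and no two blocks are equivalent when $n=\infty$.
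\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In a suitable basis, the structure constants of the Schur algebra $S(n,d)$ are integer-valued polynomials in $d$. Replacing $d$ by a parameter gives the interpolating Schur algebra $\bS(n,t)$, $n\in\N\cup\{\infty\}$, which Day and Kujawa \cite{DK} define through the oligomorphic formalism of \cite{HS}. Over a field of characteristic zero they prove that it is based quasi-hereditary, that for finite $n\geq2$ it is semisimple exactly when $t\notin\Z_{\geq0}$, and that its finitely generated modules embed in a parabolic category $\mathcal{O}$ for $\gl_n$. They leave open a presentation which would identify the image of this embedding, and they ask for a quantum analogue.

Some of this picture is known outside characteristic zero when $n=\infty$. Harman \cite{Har} introduced the underlying category over the integer-valued polynomials, and Ryba \cite{Ryba} presented it using the Kostant form of $\dot U(\gl_\infty)$. In characteristic $p\geq3$, Ganapathy, Harman, and Snowden \cite{GHS} recently constructed a highest weight category $\underline{\mathrm{Pol}}_t$ whose tilting objects are the interpolated Young modules. Its Ringel dual, which they list as a subject for further study, is the category of $\bS(\infty,t)$-modules.

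This paper removes the restriction on the ground ring, adds the quantum parameter, and replaces the semisimplicity criterion by a classification of the blocks and, in the unquantized case, of their Morita classes.

\subsection{Main Results}
A \emph{parameter} $t$ in a commutative ring $R$ assigns compatible values to $v$, to $v^T$, and to the Gaussian binomials in a variable $T$ (Section~\ref{SS:param}). The \emph{classical} parameters have $v=v^T=1$. In a field $\kk$ they are the elements of $\kk$ in characteristic zero, and the $p$-adic integers in characteristic $p$.

Theorem~\ref{T:basis} shows, for every $n$, $R$, and $t$, that a quotient $\bS_R(n,t)$ of a modified quantum group by weight idempotents is based quasi-hereditary and interpolates the $q$-Schur algebras. Theorem~\ref{T:DK} identifies it, for classical parameters, with the algebra of \cite{DK}. This proves the presentation and the isomorphism of categories proposed in \cite[Remarks 8.6.4 and 8.7.3]{DK}. The spanning argument follows the approach of Doty and Giaquinto to generalized $q$-Schur algebras \cite{DG02,DG17}.

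Theorem~\ref{T:blocks} determines the blocks over every field and for every parameter. Two weights lie in one block exactly when their $\rho$-shifts agree, up to permutation, modulo an explicit modulus. The answer parallels the theorems of Donkin \cite{Don} and Cox \cite{Cox} in finite degree. The general semisimplicity criterion is Corollary~\ref{C:ss}.

Section~\ref{S:Morita} classifies the blocks up to Morita equivalence for classical parameters. In characteristic zero the presentation reduces this to known results on parabolic category $\mathcal{O}$ \cite{BS11}; see also \cite{EA}. In characteristic $p$ every non-simple block has infinitely many simple modules. For finite $n$ we attach to it a composition of $n$, its \emph{type}, and a $p$-adic integer, its \emph{level}. Theorem~\ref{T:Morita} states that non-simple blocks $B$ of $\bS_\kk(n,t)$ and $B'$ of $\bS_\kk(n',t')$ are Morita equivalent if and only if
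\begin{itemize}
\item $n=n'<\infty$, and $B$ and $B'$ have the same type and level; or
\item $n=n'=\infty$, $t=t'$, and $B=B'$.
\end{itemize}
Every prime is allowed, including $2$. Consequently the module category of $\bS_\kk(n,t)$ determines $t$ if $n=\infty$, and also if $n\geq3$ and $t$ is irrational (Corollary~\ref{C:whole}). For each finite $n$ there are distinct rational parameters giving Morita equivalent algebras (Example~\ref{E:periodic}). As in Coulembier's classification of the blocks of category $\mathcal{O}$ \cite{Cou}, the first step is to recover the weight poset from the category. We then recover the type and level from the directed upper sets of this poset and the decomposition numbers in rank two.

\subsection{Future Directions}
We do not classify blocks up to Morita equivalence for non-classical parameters. For whole algebras with $n=2$, or with $n$ finite and $t$ rational, Corollary~\ref{C:whole} gives a necessary and sufficient condition for equivalence, but we do not list its solutions.

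\section{Notation and Combinatorics}

\subsection{Parameters}\label{SS:param}
Let $\cA=\Z[v^{\pm1}]$, let $T$ be a symbol, and regard $v^T$ as a second indeterminate. For $x\in\Z T+\Z$ and $a\geq0$, put
\[
[x]=\frac{v^x-v^{-x}}{v-v^{-1}},\qquad \qb{x}{a}=\frac{[x][x-1]\cdots[x-a+1]}{[1][2]\cdots[a]}.
\]
Let $\cR\subset\Q(v,v^T)$ be the ring generated by all $v^x$ and $\qb{x}{a}$; compare \cite{HH}. For $d\in\Z$, the substitution $T=d$ defines $\ev_d:\cR\to\cA$. A nonzero element of $\cR$ has nonzero image for all large $d$.

A \emph{parameter} in a commutative ring $R$ is a ring homomorphism $t:\cR\to R$. Setting $v=1$ in $\ev_d(f)$ gives a polynomial function of $d$. This defines a surjection from $\cR$ to the ring $\ZT$ of integer-valued polynomials. A parameter is \emph{classical} if it factors through $\ZT$. A classical parameter in a field $\kk$ is evaluation at an element of $\kk$ in characteristic zero, and at an element of $\Z_p$ in characteristic $p$ (see \cite{Har,HS}). We also call that element $t$.

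\subsection{Weights and Beads}
Let $X(n)=(T+\Z)\times\Z^{n-1}$, and let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ be the simple roots. Put
\begin{align*}
\Lambda(n)&=\{\lambda\in X(n)\mid \lambda_2,\dots,\lambda_n\geq0,\ \lambda_1+\dots+\lambda_n=T\},\\
\Lambda^+(n)&=\{\lambda\in\Lambda(n)\mid\lambda_2\geq\dots\geq\lambda_n\}.
\end{align*}
For $n=\infty$ almost all entries are required to vanish. We keep the symbol $T$ in these labels after specializing. Write $\lambda(d)$ for the result of setting $T=d$, and put $\|\lambda\|=T-\lambda_1$.

The dominance order on $\Lambda(n)$ has $\mu\preceq\lambda$ when $\sum_{i\geq j}\mu_i\geq\sum_{i\geq j}\lambda_i$ for all $j\geq2$. It is upper finite: only finitely many weights lie above a given one.

For $\lambda\in\Lambda^+(n)$ define $x=x(\lambda)$ by $x_i=\lambda_i+n-i$ if $n<\infty$, and by $x_i=\lambda_i-i$ if $n=\infty$. The integers $x_2>x_3>\cdots$ are the \emph{beads} of $\lambda$. The other integers (nonnegative ones if $n<\infty$) are its \emph{gaps}. The entry $x_1$ is not a bead. Moving a bead $b$ to a gap $b'$ replaces $x_1$ by $x_1+b-b'$.

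\section{The Quantized Schur Algebra}
We recall the results in finite degree that will be used. Here $n<\infty$.

\subsection{Weyl Modules}\label{SS:Weyl}
Let $\ff$ be the $\cA$-form of Lusztig's algebra of type $A_{n-1}$, generated by the divided powers $\theta_i^{(a)}$, and let $\BB$ be its canonical basis. Let $\lambda$ be a partition with at most $n$ parts. The elements of $\BB$ lying in none of the left ideals
\begin{equation}\label{E:ideals}
\sum_{a>\lambda_i-\lambda_{i+1}}\ff\,\theta_i^{(a)}
\end{equation}
give, when applied to a highest weight vector, an $\cA$-basis of the Weyl module $V(\lambda)$ \cite[Theorems 14.3.2 and 14.4.11]{Lus}. The rank of $V(\lambda)_\mu$ is the Kostka number $K_{\lambda\mu}$.

\subsection{The Schur Algebra}\label{SS:Schur}
The integral modified quantum group of $\gl_n$ maps onto the $q$-Schur algebra $S_\cA(n,d)$, where $q=v^2$ \cite{BLM,Du}. The idempotent $1_\mu$ maps to zero unless $\mu$ is a composition of $d$. For compositions $\mu,\nu$ of $d$, the module $1_\mu S_\cA(n,d)1_\nu$ is free on the nonnegative integer matrices with row sums $\mu$ and column sums $\nu$. There are $\sum_\lambda K_{\lambda\mu}K_{\lambda\nu}$ of these. At $v=1$ this is the usual basis $\{\xi_A\}$ of $S_\Z(n,d)$.

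\subsection{Gram Determinants}
For $y\in\Z_{\geq0}^n$ let $\chi(y)=0$ if $y$ has a repeated entry. Otherwise let $\chi(y)=\pm\ch V(\mu)$, where $x(\mu)$ is the decreasing rearrangement of $y$ and the sign is that of the rearrangement. Let $\chi(y)_\nu$ be the coefficient of the weight $\nu$. By James and Mathas \cite{JM}, \cite[\S5.2]{Mat}, the determinant of the contravariant form on $V(\lambda)_\nu$ is, up to a unit of $\cA$,
\begin{equation}\label{E:JM}
\prod_{i<j}\ \prod_{0<2h<x_i-x_j}\left(\frac{[x_i-x_j-h]}{[h]}\right)^{\chi(x-h\varepsilon_i+h\varepsilon_j)_\nu},\qquad x=x(\lambda).
\end{equation}

\section{The Interpolating Schur Algebra over a Ring}

\subsection{A Modified Quantum Group}

\begin{definition}
Let $\dU$ be the locally unital $\cR$-algebra with orthogonal idempotents $1_\lambda$, $\lambda\in X(n)$, and generators
\[
E_i^{(a)}1_\lambda\in1_{\lambda+a\alpha_i}\dU1_\lambda,\qquad F_i^{(a)}1_\lambda\in1_{\lambda-a\alpha_i}\dU1_\lambda,
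\]
subject to Lusztig's relations \cite[23.1.3]{Lus}:
\begin{enumerate}
\item the $E_i^{(a)}$, and likewise the $F_i^{(a)}$, satisfy all homogeneous relations among the $\theta_i^{(a)}$;
\item $E_i^{(a)}F_j^{(b)}1_\lambda=F_j^{(b)}E_i^{(a)}1_\lambda$ for $i\neq j$;
\item with $m=\lambda_i-\lambda_{i+1}$ and $c$ running from $0$ to $\min(a,b)$,
\begin{align*}
E_i^{(a)}F_i^{(b)}1_\lambda&=\sum_c\qb{a-b+m}{c}F_i^{(b-c)}E_i^{(a-c)}1_\lambda,\\
F_i^{(b)}E_i^{(a)}1_\lambda&=\sum_c\qb{b-a-m}{c}E_i^{(a-c)}F_i^{(b-c)}1_\lambda.
\end{align*}
\end{enumerate}
Let $\bS$ be the quotient of $\dU$ by the ideal generated by the $1_\lambda$ with $\lambda\notin\Lambda(n)$. For a parameter $t$ in $R$, put $\bS_R(n,t)=\bS\otimes_\cR R$.
\end{definition}

There is an anti-involution $\tau$ which fixes each $1_\lambda$ and exchanges $E_i^{(a)}$ with $F_i^{(a)}$. For $b\in\ff$, let $b^-1_\lambda$ be the element obtained by substituting $F_i^{(a)}$ for $\theta_i^{(a)}$. By Section~\ref{SS:Schur} there are surjective ring homomorphisms $\pi_d:\bS\to S_\cA(n,d)$ which extend $\ev_d$ and send $1_\lambda$ to $1_{\lambda(d)}$.

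\begin{lemma}\label{L:hw}
Let $i\geq2$, and let $u$ be a vector of weight $\lambda$ in a $\dU$-module. Suppose that $E_i^{(a)}u=0$ for all $a>0$ and $F_i^{(a)}u=0$ for all large $a$. Then $F_i^{(a)}u=0$ for every $a\geq0$ with $a>\lambda_i-\lambda_{i+1}$. In particular, $u=0$ if $\lambda_i<\lambda_{i+1}$.
\end{lemma}

\begin{proof}
Write $\lambda_i-\lambda_{i+1}-a=-r-1$ with $r\geq0$. For large $c$,
\[
0=E_i^{(c)}F_i^{(a+c)}u=\qb{-r-1}{c}F_i^{(a)}u=\pm\qb{r+c}{r}F_i^{(a)}u.
\]
By the quantum Pascal rule, an ideal of $\cA$ containing $\qb{N}{j}$ for all large $N$ also contains $\qb{N}{j-1}$ for all large $N$. Descending to $j=0$ shows that the annihilator of $F_i^{(a)}u$ contains $1$.
\end{proof}

\subsection{A Cellular Basis}
For $\lambda\in\Lambda^+(n)$ and $\mu\in\Lambda(n)$, let $\BB(\lambda,\mu)$ be the set of elements of $\BB$ of weight $\lambda-\mu$ which lie in none of the ideals \eqref{E:ideals} with $i\geq2$. For large $d$, the ideal attached to $\lambda(d)$ and $i=1$ is zero in this weight. Hence $|\BB(\lambda,\mu)|=K_{\lambda(d)\mu(d)}$ for large $d$.

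\begin{theorem}\label{T:basis}
Let $n\in\N\cup\{\infty\}$ and $\mu,\nu\in\Lambda(n)$, and let $t$ be a parameter in a commutative ring $R$.
\begin{enumerate}
\item The module $1_\mu\bS_R(n,t)1_\nu$ is free over $R$ with basis
\begin{equation}\label{E:basis}
(b^-1_\lambda)\,\tau(c^-1_\lambda),\qquad\lambda\in\Lambda^+(n),\quad b\in\BB(\lambda,\mu),\quad c\in\BB(\lambda,\nu).
\end{equation}
\item These bases make $\bS_R(n,t)$ an upper finite, symmetrically based quasi-hereditary algebra; that is, they satisfy the axioms of \cite[Definition 5.1]{BS24} over $R$.
\item For $d\geq\|\mu\|+\|\nu\|$, the map $\pi_d$ induces an isomorphism
\[
1_\mu\bS1_\nu\otimes_{\ev_d}\cA\cong1_{\mu(d)}S_\cA(n,d)1_{\nu(d)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By base change we may take $R=\cR$. The algebra for $n=\infty$ is the direct limit of those for finite $n$, compatibly with \eqref{E:basis}, so assume $n<\infty$.

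For $\lambda\in\Lambda(n)$, let $I_\lambda\subset\bS$ be the ideal generated by the $1_\kappa$ with $\kappa\succ\lambda$. Modulo $I_\lambda$, the element $1_\lambda$ is killed by all $E_i^{(a)}$ with $a>0$. The commutation relations therefore show that $\bS1_\lambda$ is spanned modulo $I_\lambda$ by the $b^-1_\lambda$ with $b\in\BB$. Moreover, $F_i^{(a)}1_\lambda=0$ for $i\geq2$ and $a>\lambda_i$, so Lemma~\ref{L:hw} applies. It gives $1_\lambda\in I_\lambda$ if $\lambda\notin\Lambda^+(n)$. If $\lambda\in\Lambda^+(n)$, it gives $b^-1_\lambda\in I_\lambda$ for every $b\in\BB$ outside the sets $\BB(\lambda,\mu)$. Apply $\tau$ and multiply. Descending induction on $\lambda$, which is valid by upper finiteness, shows that each $\bS1_\lambda\bS$ lies in the span of the elements \eqref{E:basis}. Thus these elements span.

By Section~\ref{SS:Schur}, for large $d$ the number of triples $(\lambda,b,c)$ in \eqref{E:basis} equals the number of matrices with margins $\mu(d)$ and $\nu(d)$. The latter number is constant for $d\geq\|\mu\|+\|\nu\|$, since the $(1,1)$-entry is then automatically nonnegative. For all such $d$, the images of \eqref{E:basis} under $\pi_d$ span a free module whose rank is their number, so they form a basis. The coefficients of a linear relation among the elements \eqref{E:basis} are thus killed by $\ev_d$ for all large $d$, and vanish. This proves (1) and (3).

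Finally, $\BB(\lambda,\mu)$ is empty unless $\mu\preceq\lambda$, and $\BB(\lambda,\lambda)=\{1\}$. These are the remaining axioms in (2).
\end{proof}

\subsection{Comparison with the Day--Kujawa Algebra}
Let $\bS^{\mathrm{DK}}$ be the algebra $\bS_{\ZT}(n,T)$ of \cite[\S5.3]{DK}. It is free over $\ZT$ on symbols $\xi_A$, where $A$ runs over the $n\times n$ matrices with sum $T$, with $A_{11}\in T+\Z$, and with all other entries in $\Z_{\geq0}$. For large $d$, the value at $d$ of each structure constant is the corresponding structure constant of $S_\Z(n,d)$. The algebras of \cite{DK} are its specializations to fields of characteristic zero.

\begin{theorem}\label{T:DK}
There is an isomorphism $\bS\otimes_\cR\ZT\cong\bS^{\mathrm{DK}}$. When $\lambda,\lambda+a\alpha_i\in\Lambda(n)$, it sends $E_i^{(a)}1_\lambda$ to $\xi_A$ and $1_\lambda F_i^{(a)}$ to $\xi_{A^{\mathrm{tr}}}$. Here $A$ is obtained from $\operatorname{diag}(\lambda)$ by moving $a$ from entry $(i+1,i+1)$ to entry $(i,i+1)$.
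\end{theorem}

\begin{proof}
Send the remaining generators to zero. At $T=d\gg0$, the proposed images become the usual divided powers in $S_\Z(n,d)$. Each defining relation therefore holds at all large $d$, and hence holds in $\bS^{\mathrm{DK}}$. On $1_\mu\bS1_\nu$ the resulting homomorphism is given by a square matrix over $\ZT$. By Theorem~\ref{T:basis}(3), its determinant takes the value $\pm1$ at every large $d$. Being a polynomial, it is the constant $1$ or $-1$.
\end{proof}

\begin{corollary}\label{C:conj}
Let $\kk$ have characteristic zero and let $t\in\kk$. The kernel of the surjection $\dU_\kk(n,t)\to\bS_\kk(n,t)$ of \cite[Corollary 8.6.3]{DK} is generated by the $1_\lambda$ with $\lambda\notin\Lambda(n)$. Inflation identifies the finitely generated $\bS_\kk(n,t)$-modules with the category $\mathcal{P}_t$ of all finitely generated weight modules for $\gl_n(\kk)$ whose weights lie in $\Lambda(n)$, evaluated at $T=t$.
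\end{corollary}

\begin{proof}
Over $\kk$, relation (1) amounts to the Serre relations and the definition of divided powers, while (2) and (3) follow from the case $a=b=1$. So $\dU\otimes_\cR\kk$ is the algebra $\dU_\kk(n,t)$ of \cite[Definition 8.2.1]{DK}, whose modules are the weight modules with weights in $X(n)$. The map of Theorem~\ref{T:DK} agrees with theirs on generators.
\end{proof}

\section{Representation Theory over a Field}
In this section $t$ is an arbitrary parameter in an arbitrary field $\kk$.

\subsection{Standard Modules and the Linkage Order}
By Theorem~\ref{T:basis} and \cite[Theorem 5.9]{BS24}, the locally finite-dimensional $\bS_\kk(n,t)$-modules form an upper finite highest weight category. The standard module $\Delta(\lambda)$ is defined over $\cR$, and $\Delta(\lambda)_\nu$ has a basis indexed by $\BB(\lambda,\nu)$. It carries a contravariant form, given by $\tau(y)y'\equiv\langle y,y'\rangle1_\lambda\pmod{I_\lambda}$. The quotient by the radical of this form is the absolutely simple module $L(\lambda)$.

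Put $d_{\lambda\mu}=[\Delta(\lambda):L(\mu)]$. By BGG reciprocity, the projective covers satisfy
\begin{equation}\label{E:Cartan}
[P(\mu):L(\nu)]=\sum_\lambda d_{\lambda\mu}d_{\lambda\nu}.
\end{equation}
The \emph{linkage order} $\leq$ on $\Lambda^+(n)$ is generated by $\mu\leq\lambda$ whenever $d_{\lambda\mu}\neq0$. By \eqref{E:Cartan}, the blocks correspond to its connected components, and we identify a block with its set of weights. A block is \emph{simple} if it has only one weight. In that case $P(\lambda)=L(\lambda)$.

The next lemma is the usual row and column removal principle.

\begin{lemma}\label{L:removal}
Fix $1\leq k<n$. The weights in $\Lambda^+(n)$ with prescribed entries $\lambda_{k+1},\lambda_{k+2},\dots$ form a convex set. Deleting these entries and subtracting $\lambda_{k+1}$ from the others identifies this set with $\Lambda^+(k)$, with $T$ and the parameter shifted by the corresponding integer. This identification preserves decomposition numbers and the linkage order.
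\end{lemma}

\begin{proof}
Convexity for $\preceq$, and hence for $\leq$, is clear. For $\lambda,\nu$ in the set, $\BB(\lambda,\nu)$ and the Gram matrix of $\Delta(\lambda)_\nu$ involve only generators with indices $i<k$. They depend only on $\lambda-\nu$ and the differences $\lambda_i-\lambda_{i+1}$ with $i<k$. So $\dim\Delta(\lambda)_\nu$ and $\dim L(\lambda)_\nu$ are preserved. By convexity and unitriangularity these determine the decomposition numbers and the order.
\end{proof}

In particular, the linkage order on $\Lambda^+(\infty)$ is the union of those on its upper sets $\Lambda^+(k)$.

\subsection{Congruences}
Let $e$ be the least positive integer with $t([e])=0$, or $\infty$ if there is none. Define the sequence of \emph{moduli} by
\[
(e_0,e_1,\dots)=\begin{cases}
(1,0),&e=\infty;\\
(1,e,0),&e<\infty,\ \operatorname{char}\kk=0;\\
(1,e,ep,ep^2,\dots),&e<\infty,\ \operatorname{char}\kk=p.
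\end{cases}
\]
The moduli greater than $1$ are exactly the integers $m>1$ for which $t$ kills the cyclotomic polynomial $\Phi_m(v^2)$.

For a modulus $m$, let $H_m$ be the set of $x\in\Z T+\Z$ such that $t$ kills $\qb{x}{i}$ for $0<i<m$, or for all $i>0$ if $m=0$. Write $x\equiv y\pmod m$ if $x-y\in H_m$. The \emph{depth} $\dep(x)$ is $\infty$ if $x$ lies in every $H_m$, and otherwise is the largest $a$ with $x\in H_{e_a}$. For classical parameters these are the usual congruences and valuation on $\Z_p$ in characteristic $p$, and congruence modulo $0$ is equality in $\kk$ in characteristic zero.

By Chevalley's extension theorem there is a valuation $w$ of $\Q(v,v^T)$ which is nonnegative on $\cR$ and, on $\cR$, is positive exactly on $\ker t$. Fix one, and put $\omega(x)=w([x])$.

\begin{lemma}\label{L:cong}
Each $H_m$ is a subgroup with $H_m\cap\Z=m\Z$. If $m>0$, then $T$ is congruent to an integer modulo $m$. For a nonzero integer $h$ and any $x$, we have $\omega(x)=\omega(h)$ if and only if $\dep(x)=\dep(h)$.
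\end{lemma}

\begin{proof}
Since $[x+y]=v^y[x]+v^{-x}[y]$, the function $\omega$ satisfies the ultrametric inequality. Factoring $[h]$ into cyclotomic polynomials shows that $\omega$ increases strictly along the nonzero moduli. It also shows that $\omega(h)=\omega(m)$, where $m$ is the largest modulus dividing $h\neq0$.

For $m>0$ put $H'_m=\{x\mid\omega(x)\geq\omega(m)\}$. If $0$ is a modulus, let $m^*$ be the preceding one and put $H'_0=\{x\mid\omega(x)>\omega(m^*)\}$. These are subgroups, and $H'_m\cap\Z=m\Z$. For $m>0$, choose $0\leq j<m$ maximizing $\omega(T-j)$. Then $\omega(T-i)\leq\omega(i-j)$ for the other $0\leq i<m$, and so
\[
0\leq w\left(\qb{T}{m}\right)\leq\omega(T-j)+\sum_{i\neq j}\omega(i-j)-\sum_{h=1}^m\omega(h)=\omega(T-j)-\omega(m).
\]
Thus $T\in j+H'_m$.

We claim that $H_m=H'_m$. If $x\in H'_m$ and $i$ is in the range defining $H_m$, then $\qb{x}{i}$ has value $\omega(x)-\omega(i)>0$. If $m>0$ and $x\notin H'_m$, then $x\in i+H'_m$ for some $0<i<m$, and $\qb{x}{i}$ has value $0$. If $x\in H'_{m^*}\setminus H'_0$, then $\qb{x}{m^*}$ has value $0$. This proves the claim.

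If $\dep(x)=a<\infty$, then $\omega(x)=\omega(e_a)$. This is immediate when $e_{a+1}=0$, and otherwise follows by comparing $x$ with a congruent integer modulo $e_{a+1}$. If $\dep(x)=\infty$, then $\omega(x)>\omega(h)$ for every nonzero integer $h$. The last assertion follows.
\end{proof}

\subsection{Generators of the Linkage Order}
Let $\lambda,\mu\in\Lambda^+(n)$ and $x=x(\lambda)$. Let $i<j$ and $h>0$, with $2h<x_i-x_j$ if $i\geq2$. We say that $\mu$ arises from $\lambda$ by the \emph{transfer} $(i,j,h)$ if $x(\mu)$ is obtained from $x-h\varepsilon_i+h\varepsilon_j$ by permuting entries other than the first. Comparing the two sets of beads shows that $\lambda$ and $\mu$ determine the transfer.

\begin{proposition}\label{P:order}
The linkage order is generated by the relations $\mu<\lambda$, where $\mu$ arises from $\lambda$ by a transfer $(i,j,h)$ with $\dep(x_i-x_j-h)\neq\dep(h)$.
\end{proposition}

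\begin{proof}
We may assume $n<\infty$. If $\mu$ arises from $\lambda$ by a transfer, put $r_{\lambda\mu}=([x_i-x_j-h]/[h])^{\pm1}$, where the exponent is the sign of the permutation. Otherwise put $r_{\lambda\mu}=1$. Let $g_{\lambda\nu}\in\cR$ be the Gram determinant of $\Delta(\lambda)_\nu$. We claim that, up to a unit of $\cR$,
\begin{equation}\label{E:Gram}
g_{\lambda\nu}=\prod_\mu r_{\lambda\mu}^{\dim\Delta(\mu)_\nu}.
\end{equation}
For large $d$, $\ev_d(g_{\lambda\nu})$ is the Gram determinant of $V(\lambda(d))_{\nu(d)}$. In a factor of \eqref{E:JM} with $i=1$, the entry $x_1-h$ remains the largest, and the exponent vanishes unless $h\leq\lambda_1-\nu_1$. Hence \eqref{E:JM} is the value at $d$ of the right side of \eqref{E:Gram}. The ratio $f$ of the two sides therefore specializes to a signed power of $v$ at each large $d$. The degree in $v$ of this specialization has the form $\alpha+\beta d$ for large $d$, so $f=\pm v^{\alpha+\beta T}$. This proves the claim.

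Extend scalars from $\cR$ to the valuation ring of $w$. Its residue field and $\kk$ both contain $\cR/\ker t$, so they give the same simple characters. For $\gamma\geq0$ in the value group, let $\Delta^\gamma$ be the image, in the standard module over the residue field, of
\[
\{u\mid w(\langle u,u'\rangle)\geq\gamma\text{ for all }u'\}.
\]
Let $\Delta^{>\gamma}$ be the union of the $\Delta^{\gamma'}$ with $\gamma'>\gamma$. These are submodules, and $\Delta^{>0}$ is the radical. Matrices over a valuation ring have a Smith normal form, whence
\[
w(g_{\lambda\nu})=\sum_{\gamma>0}\gamma\dim(\Delta^\gamma/\Delta^{>\gamma})_\nu.
\]
Put $J=(w(r_{\lambda\mu}))$ and $D=(d_{\lambda\mu})$. Comparing with \eqref{E:Gram} gives
\[
(JD)_{\lambda\kappa}=\sum_{\gamma>0}\gamma\,[\Delta^\gamma/\Delta^{>\gamma}:L(\kappa)].
\]
This is nonzero exactly when $\kappa\neq\lambda$ and $d_{\lambda\kappa}\neq0$.

We finish as Lyle and Mathas do in \cite[\S2]{LM}. Since $J=(JD)D^{-1}$, the condition $J_{\lambda\mu}\neq0$ implies $\mu<\lambda$. Conversely, if $d_{\lambda\kappa}\neq0$ and $\kappa\neq\lambda$, then $J_{\lambda\mu}\neq0$ and $d_{\mu\kappa}\neq0$ for some $\mu$. Dominance intervals are finite, so iterating joins $\lambda$ to $\kappa$ by nonzero entries of $J$. Lemma~\ref{L:cong} identifies these entries with the stated transfers.
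\end{proof}

\begin{corollary}\label{C:move}
Let $\mu$ be obtained from $\lambda$ by moving a bead $b$ to a gap $b'<b$, and let $x=x(\lambda)$. Suppose that, for some modulus, $b\not\equiv x_1$ and either $b'\equiv b$ or $b'\equiv x_1$. Then $\lambda<\mu$.
\end{corollary}

\begin{proof}
The weight $\lambda$ arises from $\mu$ by a transfer with $i=1$. The two depths to be compared are those of $x_1-b'$ and $b-b'$, and exactly one of these is congruent to zero.
\end{proof}

We call the congruence classes \emph{runners}, and these two moves a \emph{slide} and a \emph{switch}. A switch exchanges the runners of the bead and of the first entry.

\subsection{Blocks}
For finite $n$, put $\dep(\lambda)=\min_{i,j}\dep(x_i-x_j)$, where $x=x(\lambda)$. If $\dep(\lambda)=a<\infty$, let $B(\lambda)$ be the set of $\mu\in\Lambda^+(n)$ such that $x(\mu)$ is congruent to a permutation of $x(\lambda)$ modulo $e_{a+1}$. All such $\mu$ have depth $a$. If $\dep(\lambda)=\infty$, put $B(\lambda)=\{\lambda\}$; this can happen only for $n\leq2$. The sets $B(\lambda)$ partition $\Lambda^+(n)$.

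\begin{lemma}\label{L:cofinal}
Suppose $\dep(\mu)=a<\infty$ and $m=e_{a+1}\neq0$. Then $x_n$ is unbounded on $B(\mu)$, and every $\lambda\in B(\mu)$ with $x_n(\lambda)>x_2(\mu)+m$ satisfies $\lambda\leq\mu$.
\end{lemma}

\begin{proof}
Adding a positive multiple of $m$ to every bead preserves $B(\mu)$, which gives the first assertion.

Put $x=x(\lambda)$ and $x'=x(\mu)$, and work modulo $m$. If $x_1\equiv x'_1$, choose a bead on another runner and switch it to the gap in $(x'_2,x'_2+m]$ on the runner of $x_1$. We may thus assume that $x_1\not\equiv x'_1$ and that every bead of $\lambda$ exceeds every bead of $\mu$.

Compared with $\mu$, the weight $\lambda$ now has one more bead on the runner of $x'_1$, one fewer on that of $x_1$, and equally many on the others. Off the runner of $x_1$, slide all beads except the extra one to the positions of the beads of $\mu$. Switch the extra bead to the position of a bead of $\mu$ on the runner of $x_1$. The first entry has now left that runner, so its remaining beads can be slid into place. Each move goes up, by Corollary~\ref{C:move}.
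\end{proof}

\begin{theorem}\label{T:blocks}
Let $t$ be any parameter in any field $\kk$. For finite $n$, the blocks of $\bS_\kk(n,t)$ are the sets $B(\lambda)$. For $n=\infty$, two weights $\lambda,\mu$ lie in one block if and only if, for all large $k$, the first $k$ entries of $x(\lambda)$ and $x(\mu)$ agree modulo $e_1$ up to permutation.
\end{theorem}

\begin{proof}
Let $n<\infty$, and consider a generating relation $\mu<\lambda$ from Proposition~\ref{P:order}. The smaller of $\dep(h)$ and $\dep(x_i-x_j-h)$ is finite and equals $\dep(x_i-x_j)$. So $a=\dep(\lambda)$ is finite, and the larger depth exceeds $a$. Modulo $e_{a+1}$, the transfer therefore either fixes $x$ or exchanges $x_i$ and $x_j$. Thus $\mu\in B(\lambda)$.

Conversely, let $\mu\in B(\lambda)$ with $\mu\neq\lambda$, and let $a=\dep(\lambda)$. If $e_{a+1}\neq0$, the two weights have a common lower bound by Lemma~\ref{L:cofinal}. If $e_{a+1}=0$, distinct integers are incongruent. Then $\mu$ is obtained by moving a single bead of $\lambda$ to a gap congruent to $x_1$, so one of the two weights arises from the other by a switch.

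For $n=\infty$, note that each weight has depth $0$ in $\Lambda^+(k)$ for all large $k$.
\end{proof}

\subsection{Semisimplicity}
We say that $t$ is a nonnegative integer if $\dep(T-d)=\infty$ for some $d\in\Z_{\geq0}$.

\begin{corollary}\label{C:ss}
For $2\leq n\leq\infty$, the algebra $\bS_\kk(n,t)$ is semisimple if and only if $t$ is not a nonnegative integer and one of the following holds:
\begin{enumerate}
\item $e=\infty$;
\item $n=2$, $e=2$, $\operatorname{char}\kk=0$, and $T\equiv1\pmod2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra is semisimple exactly when all blocks are simple, and it suffices to treat finite $n$. Suppose neither (1) nor (2) holds. We find a weight of finite depth $a$ with $e_{a+1}\neq0$; its block is infinite. For $n\geq3$, the weight $(T,0,\dots,0)$ has depth $0$. For $n=2$ we have $x_1-x_2=T+1-2\lambda_2$, and one of $\lambda_2=0,1$ works.

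If (1) or (2) holds, every weight of finite depth $a$ has $e_{a+1}=0$. A block is then non-simple exactly when the entries of $x$ are, modulo $0$, distinct nonnegative integers. Their sum is $T+\binom n2$, so such a weight exists exactly when $t$ is a nonnegative integer.
\end{proof}

\section{Morita Equivalence}\label{S:Morita}
From now on all parameters are classical, and all equivalences are $\kk$-linear.

\subsection{Characteristic Zero}
Let $Z_n$ be the Khovanov--Seidel algebra. Its quiver is $1\rightleftarrows2\rightleftarrows\cdots$, with $n$ vertices. Paths of length two between distinct vertices vanish, as does the cycle of length two at $1$, and the two cycles of length two at each interior vertex are equal.

\begin{proposition}
Let $\operatorname{char}\kk=0$, $2\leq n\leq\infty$, and $d\in\Z_{\geq0}$. The non-simple blocks of $\bS_\kk(n,d)$ correspond to the partitions of $d$ with at most $n$ parts, and each is Morita equivalent to $Z_n$.
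\end{proposition}

\begin{proof}
Let $n<\infty$. By Theorem~\ref{T:blocks}, a non-simple block consists of the $n$ rearrangements of $x(\lambda)$ whose last $n-1$ entries decrease, where $\lambda$ is a partition of $d$. Over $\mathbb{C}$ these label all the simple modules in a regular integral block of parabolic category $\mathcal{O}$ for $\gl_1\oplus\gl_{n-1}$. By Corollary~\ref{C:conj} the two blocks coincide. By \cite{BS11} their basic algebra is Khovanov's algebra $K_1^{n-1}\cong Z_n$.

The basic algebra over $\Q$ therefore has the same quiver and relations, except that the two cycles at an interior vertex may differ by a nonzero scalar. Rescaling the arrows successively removes these scalars. This applies also to $n=\infty$, since the algebras for finite $n$ are corners exhausting $\bS_\Q(\infty,d)$. Now extend scalars to $\kk$.
\end{proof}

\subsection{Type and Level}
For the rest of the paper $\operatorname{char}\kk=p>0$ and $t\in\Z_p$. We regard $x_1$ as a $p$-adic integer.

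Let $n<\infty$, and let $B$ be a non-simple block, of depth $a$. For $\lambda\in B$ there is a unique expression
\begin{equation}\label{E:digits}
x_i=c+p^ar_i+p^{a+1}y_i,\qquad0\leq c<p^a,\quad0\leq r_i<p,\quad y_i\in\Z_p.
\end{equation}
Let $r^{(0)}<\dots<r^{(\ell-1)}$ be the distinct values of the digits $r_i$, so that $2\leq\ell\leq p$. Let $m_j$ be the multiplicity of $r^{(j)}$. The \emph{type} of $B$ is the composition $(m_0,\dots,m_{\ell-1})$ of $n$, and its \emph{level} is $\sigma=\sum_iy_i$. Both are independent of $\lambda$, by Theorem~\ref{T:blocks} and the identity
\begin{equation}\label{E:sum}
t+\binom n2=nc+p^a\sum_ir_i+p^{a+1}\sigma.
\end{equation}
Every composition of $n$ into $\ell$ positive parts, $2\leq\ell\leq p$, occurs with every level for a suitable $t$.

\begin{theorem}\label{T:Morita}
Let $B$ and $B'$ be non-simple blocks of $\bS_\kk(n,t)$ and $\bS_\kk(n',t')$, where $n,n'\in\N\cup\{\infty\}$ and $t,t'\in\Z_p$. The following are equivalent.
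\begin{enumerate}
\item $B$ and $B'$ are Morita equivalent.
\item There is a bijection $B\to B'$ preserving decomposition numbers.
\item Either $n=n'<\infty$ and the blocks have the same type and level, or $n=n'=\infty$, $t=t'$, and $B=B'$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that (1) implies (2)]
An equivalence gives a bijection $\phi:B\to B'$ preserving the numbers \eqref{E:Cartan}. By upper finiteness, the columns $(d_{\lambda\mu})_\lambda$ form a basis of the lattice $\bigoplus_{\lambda\in B}\Z$, and \eqref{E:Cartan} gives their standard inner products. Sending column $\mu$ to column $\phi(\mu)$ is therefore an isometry of standard lattices, hence a signed permutation. The signs are positive because the columns are nonnegative. Thus $d_{\lambda\mu}=d_{\psi(\lambda)\phi(\mu)}$ for some bijection $\psi$.

Taking $\mu=\lambda$ shows that $\psi\phi^{-1}$ moves every weight weakly up. Such a permutation of an upper finite poset is the identity, so $\psi=\phi$.
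\end{proof}

\begin{proof}[Proof that (3) implies (1)]
We may assume $n<\infty$ and $\kk=\mathbb{F}_p$. Define $\phi:B\to B'$ by keeping the $y_i$ in \eqref{E:digits} and replacing $a$, $c$, and each $r^{(j)}$ by its counterpart for $B'$.

Replacing $\sigma$ in \eqref{E:sum} by a large integer $\sigma_0$ replaces $t,t'$ by large integers $d,d'$. Consider the rational $GL_n$-modules whose composition factors have highest weights of the form \eqref{E:digits}, with the digits of $B$, with $y\in\Z^n$, and with $\sum y_i=\sigma_0$. They form a direct summand $\mathcal{C}$ of the category of rational modules. Define $\mathcal{C}'$ likewise.

Let $\mathrm{St}_a$ be the Steinberg module of highest weight $(p^a-1)(n-1,\dots,1,0)$. By \cite[II.10.5]{Jan}, the functor $M\mapsto\det^c\otimes\mathrm{St}_a\otimes M^{(a)}$ is an equivalence to $\mathcal{C}$ from the summand with the same digits and $a=c=0$. On labels it is $x\mapsto c+p^ax$. If both blocks have depth $0$, then $\phi$ commutes with the affine Weyl group and preserves facets. In that case a translation functor is an equivalence inducing $\phi$ on labels \cite[II.7.9 and II.7.15]{Jan}. Composing these functors gives, in general, an equivalence $\mathcal{C}\simeq\mathcal{C}'$ inducing $\phi$. It preserves polynomial modules, which are those whose composition factors have $y_n\geq0$. So it restricts to an equivalence between direct summands of the module categories of $S(n,d)$ and $S(n,d')$.

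Let $\Gamma\subset B$ be finite, and let $\epsilon$ be the sum of the $1_\mu$ over a finite dominance upper set containing $\Gamma$. The finitely many structure constants of $\epsilon\bS_\kk(n,t)\epsilon$ are locally constant in $t$, as in \cite{Har}. If $\sigma_0$ is large and $p$-adically close to $\sigma$, Theorem~\ref{T:basis}(3) gives $\epsilon\bS_\kk(n,t)\epsilon\cong\epsilon S(n,d)\epsilon$. This isomorphism preserves weight idempotents, and hence labels. The same holds for $\phi(\Gamma)$. Therefore the full subcategories on $\{P(\mu)\}_{\mu\in\Gamma}$ and $\{P(\phi(\mu))\}_{\mu\in\Gamma}$ admit an isomorphism inducing $\phi$.

Over $\mathbb{F}_p$ there are only finitely many such isomorphisms for each $\Gamma$. An inverse limit of nonempty finite sets is nonempty, so they can be chosen compatibly. This identifies the categories of indecomposable projectives of $B$ and $B'$.
\end{proof}

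The next three subsections prove that (2) implies (3).

\subsection{Slices and Filters}
Let $B$ be a non-simple block with $n<\infty$. For $1\leq k\leq n$, Lemma~\ref{L:removal} identifies the weights having a fixed \emph{tail} $(x_{k+1},\dots,x_n)$ with the weights of some $\bS_\kk(k,t'')$. The blocks of that algebra which lie in $B$ are the \emph{$k$-pieces} of $B$.

Suppose $n\geq3$. For $z=j+\ell y$ with $0\leq j<\ell$ and $y\geq0$, the \emph{slice} $B_z$ consists of the weights in $B$ with $r_n=r^{(j)}$ and $y_n=y$. Thus $B_0,B_1,\dots$ list the possible values of $x_n$ in increasing order. Each slice is an infinite set and a union of $(n-1)$-pieces. A finite $(n-1)$-piece is a single weight with $n=3$ and $x_1=x_2$. It satisfies $2x_2+x_3=t+3$, so there are only finitely many of these.

Read the indices of the $m_j$ modulo $\ell$. Call $B_z$ \emph{bad} if $\ell=2$ and $m_z=1$, and \emph{good} otherwise. Put
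\begin{equation}\label{E:level}
\sigma_z=\sigma+1-(m_0+m_1+\dots+m_z).
\end{equation}

\begin{lemma}\label{L:slices}
A good slice $B_z$ is a single infinite piece, of level $\sigma_z$. If bad slices exist, infinitely many of them are disconnected.
\end{lemma}

\begin{proof}
The identification of Lemma~\ref{L:removal} replaces $x_i$, for $i<n$, by
\[
x_i-x_n-1=(p^a-1)+p^a(r_i-r_n-1)+p^{a+1}(y_i-y).
\]
So $y_i$ is replaced by $y'_i=y_i-y$ if $r_i>r_n$, and by $y'_i=y_i-y-1$ otherwise. The sum of the $y'_i$ is $\sigma_z$. In a good slice at least two different digits remain, so the slice is a single block of depth $a$.

In a bad slice all remaining digits agree. By Theorem~\ref{T:blocks}, the multiset of the $y'_i$ modulo $p$ is then constant on each piece. Every multiset of $n-1$ residues with sum $\sigma_z$ occurs. There are at least two such multisets unless $p=2$, $n=3$, and $\sigma_z$ is odd. In that case $\sigma_{z+2}=\sigma_z-3$ is even.
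\end{proof}

A \emph{filter} in $(B,\leq)$ is a nonempty upper set in which any two elements have a common lower bound. Let $\cF_1(B)$ be the set of all filters. Let $\cF_{k+1}(B)$ be the set of unions of strictly increasing infinite sequences in $\cF_k(B)$. These sets depend only on the poset $B$.

The \emph{rank} of a filter is the largest $k\geq2$ such that $x_k$ is unbounded on it, or $1$ if there is no such $k$. Write $\up C$ for the upper set generated by $C$.

\begin{lemma}\label{L:filters}
\begin{enumerate}
\item The filters of rank $k\geq2$ are the sets $\up C$ with $C$ an infinite $k$-piece. Those of rank $1$ are generated by one weight.
\item Let $n\geq3$, and let $C\subset B_z$ and $C'\subset B_{z'}$ be infinite $(n-1)$-pieces. Then $\up C\subsetneq\up C'$ if and only if $z<z'$.
\item The set $\cF_k(B)$ consists of the filters of rank at least $k$.
\end{enumerate}
\end{lemma}

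\begin{proof}
(1) An infinite $k$-piece is directed downwards by Lemma~\ref{L:cofinal}, so it generates a filter of rank $k$. Conversely, a filter of rank $k$ is countable, and so is generated by a weakly descending sequence. Along it each sum $x_j+\dots+x_n$ with $j\geq2$ increases weakly. Hence the tail is eventually constant, and the sequence eventually lies in one $k$-piece $C$. If $k\geq2$, then $x_k\to\infty$, and the filter equals $\up C$ by Lemma~\ref{L:cofinal}. If $k=1$, the sequence is eventually constant.

(2) By convexity, distinct pieces with the same tail generate incomparable filters. Since $x_n$ decreases weakly on going up, it remains to prove $C\subset\up C'$ when $z'=z+1$.

Let $b<b'$ be the values of $x_n$ on the two slices, and work modulo $p^{a+1}$. Switching $b'$ to $b$ is a bijection
\[
\{\lambda\in B_{z+1}\mid x_1\equiv b\}\longrightarrow\{\mu\in B_z\mid x_1\equiv b',\ x_{n-1}>b'\}
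\]
which preserves $x_{n-1}$ and has $\lambda<\mu$. If $B_z$ is good, then $C=B_z$, and $C'$ contains weights with $x_1\equiv b$ and $x_{n-1}$ arbitrarily large. If $B_z$ is bad, then $C'=B_{z+1}$, and all weights of $C$ have $x_1\equiv b'$. In both cases $x_{n-1}$ is unbounded on $C\cap\up C'$. Lemma~\ref{L:cofinal}, applied to $C$, gives $C\subset\up C'$.

(3) We use induction on $k$. The members of a strictly increasing sequence of filters of rank $k$ have distinct tails, so their union has rank greater than $k$. Conversely, a filter $\up C$ of rank $k'\geq2$ is a strictly increasing union of filters of rank $k'-1$. For $k'=2$ take filters generated by single weights. For $k'\geq3$ apply (2) and Lemma~\ref{L:cofinal} to the block $C$.
\end{proof}

\subsection{Finite Rank}

\begin{proof}[Proof that (2) implies (3) for finite $n,n'$]
The bijection is an isomorphism of posets. By Lemma~\ref{L:filters}, $n$ is the largest $k$ with $\cF_k(B)\neq\emptyset$, so $n=n'$. We proceed by induction on $n$.

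Let $n=2$, so that the type is $(1,1)$. Listing $B$ by increasing $x_2$ gives a chain $\lambda^0>\lambda^1>\cdots$, in which consecutive weights differ by a switch. Put $u=p^a(r^{(1)}-r^{(0)})$. Then
\[
\lambda^0_1-\lambda^0_2=u-1+p^{a+1}\sigma,\qquad\lambda^{2y}=\lambda^0-p^{a+1}y\alpha_1,\qquad\lambda^{2y+1}=\lambda^{2y}-u\alpha_1.
\]
The weight space $\Delta(\lambda)_{\lambda-h\alpha_1}$ is a line with Gram determinant $\binom{\lambda_1-\lambda_2}{h}$. For $\lambda=\lambda^0$, Lucas's theorem shows that this is nonzero in $\kk$ exactly when $h=h_0+p^{a+1}y$ with $0\leq h_0<u$ and $p\nmid\binom\sigma y$. Hence
\[
\ch L(\lambda^0)=\sum_{y\,:\,p\nmid\binom\sigma y}\bigl(\ch\Delta(\lambda^{2y})-\ch\Delta(\lambda^{2y+1})\bigr).
\]
The decomposition matrix determines this expansion, and therefore the set of $y$ with $p\nmid\binom\sigma y$. This set determines every $p$-adic digit of $\sigma$.

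Let $n\geq3$. For an infinite $(n-1)$-piece $C\subset B_z$, Lemma~\ref{L:filters} shows that $z$ is the greatest size of a chain in $\cF_{n-1}(B)$ lying strictly below $\up C$. So the poset determines the union $U_z$ of these filters $\up C$. It consists of $B_0\cup\dots\cup B_z$, except possibly for some of the finitely many finite pieces. By Lemma~\ref{L:cofinal}, those too lie in $U_z$ for large $z$. Thus $B_z=U_z\setminus U_{z-1}$ for large $z$, and the bijection takes $B_z$ to $B'_z$ for large $z$.

By Lemma~\ref{L:slices}, either both blocks have bad slices or neither does. If neither does, induction gives $\sigma_z=\sigma'_z$ for large $z$. By \eqref{E:level}, the periodic sequences $(m_z)$ and $(m'_z)$ agree eventually, and hence always. Since $\ell$ is determined by $m_0+\dots+m_{\ell-1}=n$, the types agree. Then \eqref{E:level} gives $\sigma=\sigma'$.

If both have bad slices, each type is $(1,n-1)$ or $(n-1,1)$, according as the disconnected slices have even or odd index. So the types agree. Induction applied to a good slice of large index gives $\sigma=\sigma'$.
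\end{proof}

\subsection{Infinite Rank}
Let $B$ be a block of $\bS_\kk(\infty,t)$, and put $B^{(k)}=B\cap\Lambda^+(k)$. Runners are now taken modulo $p$. Call $k$ \emph{large} if $k>p$ and $B^{(k-p)}\neq\emptyset$. For large $k$, Theorem~\ref{T:blocks} shows that $B^{(k)}$ is a block of $\bS_\kk(k,t)$ of depth $0$ in which all $p$ digits occur.

On each runner, take the number of beads $\geq-k$, add one if $x_1$ lies on that runner, and subtract the number of gaps $<-k$. By Theorem~\ref{T:blocks}, the result is the same for all $\lambda\in B$. For large $k$ it is positive, and therefore
\begin{equation}\label{E:runner}
\text{every runner contains $x_1$ or a bead $\geq-k$.}
\end{equation}

\begin{lemma}\label{L:infinite}
Let $k$ be large and let $G$ be a filter in $B$. Suppose that $G$ is a filter of rank $k$ in some $B^{(N)}$, or that $G$ lies in no $B^{(N)}$. Then $B^{(k)}\subset G$.
\end{lemma}

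\begin{proof}
We first show that $G$ contains weights with a bounded number of gaps $<-k$ and with $x_k-x_{k+1}$ arbitrarily large. In the first case this follows from Lemma~\ref{L:filters}(1).

In the second case, fix $M>0$ and choose a weight in $G$ whose least gap $g$ is sufficiently negative. By \eqref{E:runner}, any other gap $<-k$ can be filled by a bead $\geq-k$: use a switch if the gap is on the runner of $x_1$, and a slide otherwise. So we may assume that $g$ is the only gap $<-k$.

For a bead $b\geq-k$ and $0<h<-k-g$, move the beads $b$ and $g+h$ to $b+h$ and $g$. By Proposition~\ref{P:order} this goes up, provided $b+h$ is a gap and exactly one of $h$ and $b-g$ is divisible by $p$. Apply this move to $x_2,\dots,x_k$ in turn, updating $g$ each time, with strictly decreasing values of $h$ in $[M,M+kp]$. The targets are gaps, and the divisibility condition can be met at each step. The result has one gap $<-k$ and $x_k-x_{k+1}\geq M$. This proves the first assertion.

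We now remove the gaps $<-k$ one at a time. Call $x_1,\dots,x_k$ \emph{far}, and call the other beads $\geq-k$ \emph{near}. There are as many near beads as gaps $<-k$. Given such a gap $g$, there are a near bead $b$ and a far entry $x_i\not\equiv b$ such that $g\equiv b$ or $g\equiv x_i$. Indeed, there are three cases.
\begin{itemize}
\item If the runner of $g$ has no far entry, it has a near bead by \eqref{E:runner}. Take this bead and $x_1$.
\item If it has a far entry and some near bead lies on another runner, take these two.
\item Otherwise all near beads lie on the runner of $g$, and any other runner has a far entry by \eqref{E:runner}.
\end{itemize}
If $x_i\not\equiv x_1$, switch $x_i$ to the gap in $[x_k-p,x_k-1]$ on the runner of $x_1$. The first entry now lies on the original runner of $x_i$, so moving $b$ to $g$ is a slide or a switch. This removes a gap $<-k$ and lowers $x_k-x_{k+1}$ by at most $p$.

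The number of steps is bounded, so $x_k$ is unbounded on $G\cap B^{(k)}$. Lemma~\ref{L:cofinal} gives $B^{(k)}\subset G$.
\end{proof}

\begin{proof}[Proof that (2) implies (3) for $n=\infty$]
By Lemma~\ref{L:infinite}, every filter other than $B$ lies in some $B^{(N)}$. Whether a filter belongs to $\cF_k(B)$ depends only on the filters it contains. Lemmas~\ref{L:filters} and~\ref{L:infinite} therefore show that, for large $k$, the set $B^{(k)}$ is the smallest member of $\cF_k(B)$.

In particular every $\cF_k(B)$ is nonempty, so $n'=\infty$. The bijection takes $B^{(k)}$ to $B'^{(k)}$ for all sufficiently large $k$. By the finite case these blocks have the same type and level. They have depth $0$ and all digits occur, so the type determines the multiset of digits. Now \eqref{E:sum} gives $t=t'$, and Theorem~\ref{T:blocks} gives $B=B'$. This completes the proof of Theorem~\ref{T:Morita}.
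\end{proof}

\subsection{Recovering the Parameter}

\begin{corollary}\label{C:whole}
Let $n,n'\geq2$. The algebras $\bS_\kk(n,t)$ and $\bS_\kk(n',t')$ are Morita equivalent if and only if either
\begin{enumerate}
\item $n=n'=\infty$ and $t=t'$; or
\item $n=n'<\infty$, and they have equally many simple blocks and equally many blocks of each type and level.
\end{enumerate}
If $3\leq n<\infty$ and $t\notin\Q$, then \textup{(2)} forces $t=t'$.
\end{corollary}

\begin{proof}
Non-simple blocks exist by Corollary~\ref{C:ss}, so the criterion follows from Theorem~\ref{T:Morita}.

Suppose that $n\geq3$, $t\notin\Q$, and (2) holds. By \eqref{E:sum}, the level of a block of depth $a$ equals $p^{-a-1}t$ in the $\Q$-vector space $\Q_p/\Q$. Both algebras have blocks of depth $0$. Hence $t=p^{-a}t'$ and $t'=p^{-a'}t$ in this space for some $a,a'\geq0$. Since $t\notin\Q$, we get $a=a'=0$, and matching blocks have equal depths.

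The blocks of depth $0$ correspond to the nonconstant multisets of $n$ digits whose sum is congruent to $t+\binom n2$ modulo $p$. Their levels differ by integers. The greatest level $\sigma$ occurs for the digit sum $s\in[1,p]$, and $t+\binom n2=s+p\sigma$. Likewise $t'+\binom n2=s'+p\sigma$. Each type occurs equally often among the nonconstant multisets with sums $s$ and $s'$.

Suppose $s<s'$. Adding $s'-s$ to a largest digit maps the nonconstant multisets with sum $s$ and type other than $(n-1,1)$ injectively to those with sum $s'$, at least three distinct digits, and a unique largest digit. Since the counts by type agree, every nonconstant multiset with sum $s$ or $s'$ has a unique largest digit. Write $s'=2u+\delta$ with $\delta\in\{0,1\}$. The multiset $\{0,\dots,0,\delta,u,u\}$ must then be constant, so $n=s'=3$. If $s=2$, the multiset $\{0,1,1\}$ is a contradiction. If $s=1$, the type of $\{0,1,2\}$ does not occur with sum $s$, again a contradiction. By symmetry $s=s'$, and so $t=t'$.
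\end{proof}

\begin{example}\label{E:periodic}
Irrationality cannot be omitted for any finite $n\geq2$ or any $p$. Define distinct $t,t'\in\Z_p\cap\Q$ by
\[
t+\binom n2=\frac{n}{1-p^2},\qquad t'+\binom n2=\frac{np}{1-p^2}.
\]
The map $x\mapsto px$ embeds the set of blocks for $t$ in that for $t'$, and $x\mapsto px+(1,\dots,1)$ gives an embedding in the other direction. Both preserve simplicity, type, and level. Hence $\bS_\kk(n,t)$ and $\bS_\kk(n,t')$ are Morita equivalent.
\end{example}

\end{document}
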